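\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,accents}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pmax}{\underline{1}}
\newcommand{\udo}[1]{\underaccent{\text{.}}{#1}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[Recombination via the Leibniz rule]
{The recursive solution of the recombination \\[2mm]
equation via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Baake, Baake and Salamat reduced the recombination equation in
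  continuous time to a finite-dimensional nonlinear system, which they
  solved by a recursion for generic rates. We give a short and
  self-contained proof of both results. The rates define a derivation
  of a polynomial ring. Its exponential is multiplicative and commutes
  with marginalisation, and therefore solves the nonlinear equations.
  The recursion follows because products of eigenvectors of a
  derivation are eigenvectors. A small modification covers the
  singular cases.
\end{abstract}

\maketitle

\section{Introduction}

Recombination makes the genetic sequence of an offspring a mosaic of
the sequences of its parents. In a large population with random
mating, its effect on the type frequencies is described by a nonlinear
differential equation. Let $S=\{1,\dots,n\}$ be the set of sites, and
suppose for now that site $i$ carries a letter from a finite set
$X_i$. A recombination event is specified by a partition $\cC$ of $S$,
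each part of which is copied from its own, randomly chosen parent. If
such events occur at rate $\varrho(\cC)$, the frequency of the type
$x=(x_1,\dots,x_n)$ obeys
\[
  \dot p_t(x) \,=\, \sum_{\cC} \varrho(\cC)
  \Bigl(\, \prod_{C\in\cC} p^{C}_t(x_C) - p_t(x) \Bigr),
\]
where $p^C_t(x_C)$ is the frequency of the sequences that agree with
$x$ on $C$.

The study of such systems in discrete time goes back to Geiringer
\cite{Gei} and Bennett \cite{Ben}, and was continued by Lyubich
\cite{Lyu} and Dawson \cite{Daw}. In continuous time, and for locally
compact spaces $X_i$, the equation was solved by Baake, Baake and
Salamat \cite{BBS}. They write the solution as a convex combination of
recombined copies of the initial measure \cite[Thm.~1]{BBS}. The
weights satisfy a nonlinear ODE system and form the law of a
partitioning process \cite[Thm.~3]{BBS}. The main theorem
\cite[Thm.~4]{BBS} states that, for generic rates, the weights are
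sums of exponentials whose coefficients are characterised by a
recursion over the subsets of $S$.

Part of this has since been simplified. Baake and Shamsara \cite{BSh}
derived a linear ODE for the weights. Baake and Baake \cite{BB16} then
obtained it quickly, by applying the product rule to the recombined
versions of a given solution, in the spirit of Haldane linearisation
\cite{MR}. Theirs is the shortest argument we know for the convex
combination. It takes the existence, positivity and marginalisation
consistency of the solution from \cite{BBS}, and it does not treat the
recursion. Letter and Mart\'inez \cite{LM} gave a different formula
for the weights, in terms of trees. For the recursion itself, we know
only the original proof, which is transferred to sublattices in
\cite{BSh} and referred to in the survey \cite{BB21}. It first
establishes the nonlinear ODEs for all marginals of the weights, by
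means of a summation identity on the partition lattice
\cite[Lemma~3 and Prop.~7]{BBS}, and then inserts an ansatz into them.

Here, we replace the marginal on each $U\subseteq S$ by an
indeterminate $z_U$, and let the rates define a derivation $D$ of the
resulting polynomial ring. A derivation is determined by its values on
the indeterminates, so the identities we need only have to be checked
for a single set $U$, where they can be read off the definition. The
solution is then \emph{constructed} as $\ee^{tD}z_S$, and verified in
one line. This removes the existence and cone invariance theorems for
ODEs in Banach spaces, the global Lipschitz estimate, the density
argument for generic initial measures, and the summation identity. The
recursion is proved by a short induction in which neither time nor an
ODE appears.

Several ingredients are known. On the monomials that represent
partitions, $D$ is the Markov generator of \cite{BSh,BB16}, and the
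Leibniz rule is the formal counterpart of the product rule used in
\cite{BB16}. The compatibility of this generator with restriction
appears as a lumping property in \cite{LM}, and as an identity between
formal sums of partitions in \cite[Sec.~2.2]{BBSu}; the latter paper
also derives a tensor product structure. Exponentials of derivations
are a standard tool for polynomial flows \cite{vdE}, and Diaconis,
Pang and Ram \cite{DPR} diagonalise fragmentation chains by
multiplying eigenvectors in an algebra. What we add is the direct
derivation of the theorems of \cite{BBS} from $D$, in particular the
induction in Lemma~\ref{lem:eigen}.

Section~\ref{sec:setting} formulates the two Cauchy problems, and
Section~\ref{sec:poly} introduces the derivation. Both problems are
solved for arbitrary rates in Section~\ref{sec:general}, and the main
theorem follows in Section~\ref{sec:generic}.
Section~\ref{sec:singular} is a supplement on the singular cases. None
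of the proofs uses a result from the papers mentioned above.

\section{Partitions, measures and the two Cauchy problems}
\label{sec:setting}

For $\varnothing\ne U\subseteq S$, let $\PP(U)$ be the set of
partitions of $U$. We write $\cA\preccurlyeq\cB$ if $\cA$ refines
$\cB$, and $\cA\prec\cB$ if also $\cA\ne\cB$. The coarsest partition
is $\pmax=\{U\}$. For $\varnothing\ne V\subseteq U$, the restriction
$\cA|_V$ consists of the non-empty sets $A\cap V$ with $A\in\cA$. An
underdot marks a summation variable. Products over the parts of a
partition $\cC$ will be expanded by means of one evident fact: the map
$\cA\mapsto(\cA|_C)_{C\in\cC}$ is an order isomorphism from
$\{\cA \mid \cA\preccurlyeq\cC\}$ onto $\prod_{C\in\cC}\PP(C)$.

The \emph{marginal} on $U$ of a vector $q\in\RR^{\PP(S)}$ is given by
\[
  q^U(\cA) \,:=\! \sum_{\substack{\cC\in\PP(S)\\ \cC|_U=\cA}} \! q(\cC),
  \qquad \cA\in\PP(U).
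\]
Fix recombination rates $\varrho(\cC)\geqslant 0$ for $\cC\in\PP(S)$,
with sum $\varrho_{\mathrm{tot}}$ and marginals $\varrho^U$. The
\emph{decay rates} are
\[
  \lambda_U \,:= \sum_{\udo{\cC}\prec\{U\}} \varrho^U(\cC)
  \qquad\text{and}\qquad
  \psi(\cB) \,:= \sum_{B\in\cB}\lambda_B \quad\text{for } \cB\in\PP(U).
\]
In particular, $\psi(\{U\})=\lambda_U$, and $\lambda_U=0$ if $|U|=1$.
Since a partition determines its underlying set, we omit the upper
index that $\psi$, and later $\theta$, carries in \cite{BBS}.

Let $X_1,\dots,X_n$ be locally compact Hausdorff spaces, with
$X_U=\prod_{i\in U}X_i$ and $X=X_S$. Let $\cM(X)$ be the Banach space
of finite signed regular Borel measures on $X$ under the total
variation norm, and $\cM_+(X)$ its positive cone. The marginal of
$\nu\in\cM(X)$ on $X_U$ is denoted by $\nu^U$. Products of measures
are the regular ones, with the sites in their natural order. They are
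multilinear, satisfy $\|\mu\otimes\nu\|\leqslant\|\mu\|\,\|\nu\|$, and
factorise on Borel rectangles; see \cite[Ch.~7]{Fol}. By the
Stone--Weierstrass and Riesz theorems, an element of $\cM(X)$ is
determined by its values on the Borel rectangles
$E_1\times\dots\times E_n$.

The \emph{recombinator} of $\cC\in\PP(S)$ is
$R_\cC(\nu):=\|\nu\|^{1-|\cC|}\bigotimes_{C\in\cC}\nu^C$, with
$R_\cC(0):=0$. The first Cauchy problem of \cite{BBS} is the
\emph{recombination equation} in $\cM(X)$,
\begin{equation}\label{eq:reco}
  \dot\omega_t \,= \sum_{\cC\in\PP(S)} \varrho(\cC)
  \bigl(R_\cC(\omega_t)-\omega_t\bigr), \qquad \omega_0\in\cM_+(X).
\end{equation}
The second is the \emph{coefficient equation} in $\RR^{\PP(S)}$,
\begin{equation}\label{eq:coeff}
  \dot a_t(\cA) \,=\, -\varrho_{\mathrm{tot}}\, a_t(\cA) +
  \sum_{\udo{\cC}\succcurlyeq\cA}
  \frac{\varrho(\cC)}{\|a_t\|_1^{|\cC|-1}}
  \prod_{C\in\cC} a^C_t(\cA|_C),
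  \qquad a_0(\cA)=\delta_{\cA,\pmax},
\end{equation}
where the right-hand side is read as $0$ if $a_t=0$. Throughout,
$t\geqslant 0$. We shall write down solutions explicitly, so ODE
theory is needed for uniqueness only.

\begin{lemma}\label{lem:unique}
  Each of the problems \eqref{eq:reco} and \eqref{eq:coeff} has at
  most one solution.
\end{lemma}

\begin{proof}
  In both cases, the vector field $F$ is a finite sum of maps
  $x\mapsto\|x\|^{1-r}M(x,\dots,x)$ with $M$ bounded and $r$-linear.
  Hence $F$ is locally Lipschitz away from $0$, and
  $\|F(x)\|\leqslant c\,\|x\|$ for some constant $c$. If two solutions
  agree at time $s$, Gronwall's inequality shows that they agree on
  some interval $[s,s+\varepsilon]$; one uses the first property if
  their common value is non-zero, and the second otherwise. By
  continuity, they agree for all $t\geqslant 0$.
\end{proof}

\section{Polynomials and the recombination derivation}
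\label{sec:poly}

Let $\RR[z]$ be the polynomial ring in commuting indeterminates $z_U$,
one for each non-empty $U\subseteq S$, and put $z_\varnothing:=1$. To
$\cA\in\PP(U)$ and $q\in\RR^{\PP(U)}$, we attach
\[
  z^\cA \,:=\, \prod_{A\in\cA} z_A
  \qquad\text{and}\qquad
  \langle q\rangle \,:= \sum_{\cA\in\PP(U)} q(\cA)\, z^\cA .
\]
Distinct partitions give distinct monomials, so $\langle q\rangle$
determines $q$. For $\varnothing\ne V\subseteq S$, let $\sigma_V$ be
the algebra endomorphism of $\RR[z]$ with $\sigma_V z_U=z_{U\cap V}$.
For $\cA\in\PP(S)$, it maps $z^\cA$ to $z^{\cA|_V}$. Thus
$\sigma_V\langle q\rangle=\langle q^V\rangle$ for all
$q\in\RR^{\PP(S)}$. For probability vectors $a_t$, the ODE in
\eqref{eq:coeff} is therefore the coefficient of $z^\cA$ in
\begin{equation}\label{eq:poly}
  \frac{\dd}{\dd t}\langle a_t\rangle \,= \sum_{\cC\in\PP(S)}\varrho(\cC)
  \Bigl(\,\prod_{C\in\cC}\sigma_C\langle a_t\rangle
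  -\langle a_t\rangle\Bigr).
\end{equation}

Now, let $D$ be the unique linear map on $\RR[z]$ that obeys the
Leibniz rule $D(fg)=(Df)g+f(Dg)$ and satisfies
\begin{equation}\label{eq:D}
  D z_U \,= \sum_{\cC\in\PP(S)}\varrho(\cC)
  \Bigl(\,\prod_{C\in\cC} z_{C\cap U} - z_U\Bigr).
\end{equation}
This formula also holds for $U=\varnothing$, where both sides vanish.
For $U\ne\varnothing$, collecting the terms with the same restriction
$\cC|_U$ turns it into
\begin{equation}\label{eq:D2}
  (D+\lambda_U)\, z_U \,= \sum_{\udo{\cC}\prec\{U\}}\varrho^U(\cC)\, z^\cC .
\end{equation}
Give $z_U$ the degree $|U|$. The polynomials of degree at most $d$
form a finite-dimensional space that is invariant under $D$ and all
$\sigma_V$. So $\ee^{tD}$ is defined on $\RR[z]$ by ordinary matrix
exponentials.

\begin{lemma}\label{lem:exp}
  The map $\ee^{tD}$ is multiplicative and commutes with every
  $\sigma_V$.
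\end{lemma}

\begin{proof}
  The Leibniz rule gives
  $D^k(fg)=\sum_{j}\binom{k}{j}(D^jf)(D^{k-j}g)$. Multiplying by
  $t^k/k!$ and summing over $k$ yields
  $\ee^{tD}(fg)=(\ee^{tD}f)(\ee^{tD}g)$.

  Applying $\sigma_V$ to the right-hand side of Eq.~\eqref{eq:D}
  replaces $U$ by $U\cap V$, so $\sigma_V Dz_U=D\sigma_V z_U$. By the
  Leibniz rule, the polynomials $f$ with $\sigma_V Df=D\sigma_V f$
  form a subalgebra, which is thus all of $\RR[z]$. Hence $\sigma_V$
  commutes with $D$, and with $\ee^{tD}$.
\end{proof}

\section{General case: Solution for arbitrary rates}
\label{sec:general}

For $\cB\in\PP(U)$, the Leibniz rule and Eq.~\eqref{eq:D2} give
\[
  Dz^\cB \,=\, \sum_{B\in\cB}\,\sum_{\udo{\cC}\prec\{B\}}\varrho^B(\cC)
  \bigl(z^{(\cB\setminus\{B\})\cup\,\cC}-z^\cB\bigr)
  \,=: \sum_{\cA\in\PP(U)} Q^U_{\cB\cA}\, z^\cA .
\]
The matrix $Q^U$ has non-negative off-diagonal entries and zero row
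sums. It generates the Markov chain $\varSigma^U_t$ on $\PP(U)$ in
which each part $B$ is replaced by $\cC\prec\{B\}$ at rate
$\varrho^B(\cC)$. This is the \emph{partitioning process} of
\cite[Sec.~6]{BBS}, which we start in $\varSigma^U_0=\{U\}$. Its
transition matrix at time $t$ is the stochastic matrix $\ee^{tQ^U}$;
see \cite[Ch.~2]{Nor}. Consequently,
\begin{equation}\label{eq:law}
  \ee^{tD}z_U \,= \sum_{\cA\in\PP(U)}
  \bigl(\ee^{tQ^U}\bigr)_{\pmax\cA}\, z^\cA
  \,= \sum_{\cA\in\PP(U)}\mathbf{P}(\varSigma^U_t=\cA)\, z^\cA .
\end{equation}

We may thus \emph{define} probability vectors $a_t$ on $\PP(S)$ by
$\langle a_t\rangle:=\ee^{tD}z_S$. Then
$a_0(\cA)=\delta_{\cA,\pmax}$, and the commutation property from
Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:marg}
  \langle a^U_t\rangle \,=\, \sigma_U\langle a_t\rangle
  \,=\, \ee^{tD}\sigma_U z_S \,=\, \ee^{tD}z_U .
\end{equation}
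Since $\ee^{tD}$ is multiplicative, we also have
\[
  \frac{\dd}{\dd t}\langle a_t\rangle \,=\, \ee^{tD}Dz_S
  \,= \sum_{\cC\in\PP(S)}\varrho(\cC)
  \Bigl(\,\prod_{C\in\cC}\ee^{tD}z_C-\ee^{tD}z_S\Bigr).
\]
By Eq.~\eqref{eq:marg}, this is Eq.~\eqref{eq:poly}. Together with
Lemma~\ref{lem:unique}, we have proved the following, which contains
\cite[Thm.~3]{BBS}.

\begin{theorem}\label{thm:coeff}
  For any non-negative rates, the Cauchy problem \eqref{eq:coeff} has
  exactly one solution. For every non-empty $U\subseteq S$, its
  marginal is given by $\langle a^U_t\rangle=\ee^{tD}z_U$, and is the
  law of $\varSigma^U_t$. \qed
\end{theorem}

The theorem also applies to the site set $U$ with the rates
$\varrho^U$, which define the same process $\varSigma^U_t$. Hence
$a^U_t$ is the unique solution of the coefficient equation of this
subsystem.

To pass to measures, and thus to \cite[Thm.~1]{BBS}, it remains to
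substitute numbers for the $z_U$.

\begin{theorem}\label{thm:measure}
  For any non-negative rates and any $\omega_0\in\cM_+(X)$, the Cauchy
  problem \eqref{eq:reco} has exactly one solution. With $a_t$ from
  Theorem~$\ref{thm:coeff}$, it is
  \begin{equation}\label{eq:omega}
    \omega_t \,= \sum_{\cA\in\PP(S)} a_t(\cA)\, R_\cA(\omega_0).
  \end{equation}
\end{theorem}

\begin{proof}
  As $R_\cA(c\nu)=cR_\cA(\nu)$ for $c\geqslant 0$, we may assume that
  $\omega_0$ is a probability measure. Then Eq.~\eqref{eq:omega}
  defines a norm-differentiable curve of probability measures that
  starts in $\omega_0$. Fix Borel sets $E_i\subseteq X_i$, put
  $E_U=\prod_{i\in U}E_i$, and let $\ev\colon\RR[z]\to\RR$ be the
  algebra homomorphism with $\ev(z_U)=\omega_0^U(E_U)$. For
  $\varnothing\ne V\subseteq S$, the product measure $R_\cA(\omega_0)$
  gives the rectangle $E_V\times X_{S\setminus V}$ the mass
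  $\prod_{A\in\cA}\ev(z_{A\cap V})=\ev(\sigma_V z^\cA)$. Therefore,
  \[
    \omega^V_t(E_V)=\ev\bigl(\sigma_V\langle a_t\rangle\bigr)
    \qquad\text{and}\qquad
    R_\cC(\omega_t)(E_S)=
    \ev\Bigl(\,\prod_{C\in\cC}\sigma_C\langle a_t\rangle\Bigr).
  \]
  Applying $\ev$ to Eq.~\eqref{eq:poly} now shows that the two sides
  of Eq.~\eqref{eq:reco} agree on $E_S$. The rectangle was arbitrary,
  so they are equal. Uniqueness is Lemma~\ref{lem:unique}.
\end{proof}

\section{Generic case: The recursion via eigenvectors}
\label{sec:generic}

Let us turn to the exponential ansatz of \cite{BBS},
\begin{equation}\label{eq:ansatz}
  a^U_t(\cA) \,= \sum_{\udo{\cB}\succcurlyeq\cA}
  \theta(\cA,\cB)\,\ee^{-\psi(\cB)t},
  \qquad \varnothing\ne U\subseteq S,\quad \cA\in\PP(U).
\end{equation}
The recursion for its coefficients reads, on each $\PP(U)$,
\begin{equation}\label{eq:rec}
\begin{aligned}
  \theta(\cA,\cB) \,&= \sum_{\cB\preccurlyeq\udo{\cC}\prec\pmax}
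  \frac{\varrho^U(\cC)}{\psi(\pmax)-\psi(\cB)}
  \prod_{C\in\cC}\theta(\cA|_C,\cB|_C)
  &&\text{for } \cA\preccurlyeq\cB\prec\pmax,\\
  \theta(\cA,\pmax) \,&=\, \delta_{\cA,\pmax}\, -
  \sum_{\cA\preccurlyeq\udo{\cB}\prec\pmax}\theta(\cA,\cB)
  &&\text{for all } \cA .
\end{aligned}
\end{equation}
It defines $\theta$ uniquely, by induction on $|U|$, provided that
\begin{equation}\label{eq:nonres}
  \psi(\cB)\ne\lambda_U \quad\text{whenever }
  \varnothing\ne U\subseteq S \text{ and } \cB\prec\{U\}.
\end{equation}
Assume this, let $\theta$ be defined by Eq.~\eqref{eq:rec}, and set
$v_\cB:=\sum_{\udo{\cA}\preccurlyeq\cB}\theta(\cA,\cB)\,z^\cA$.
Multiplying by $z^\cA$ and summing over $\cA$ turns the two lines of
the recursion into
\begin{align}
  \bigl(\lambda_U-\psi(\cB)\bigr)\, v_\cB \,&=
  \sum_{\cB\preccurlyeq\udo{\cC}\prec\{U\}}\varrho^U(\cC)
  \prod_{C\in\cC} v_{\cB|_C}
  \qquad\text{for } \cB\prec\{U\}, \label{eq:v1}\\
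  \sum_{\cB\in\PP(U)} v_\cB \,&=\, z_U . \label{eq:v2}
\end{align}

\begin{lemma}\label{lem:eigen}
  Under condition \eqref{eq:nonres}, one has
  $Dv_\cB=-\psi(\cB)\,v_\cB$ for all non-empty $U\subseteq S$ and all
  $\cB\in\PP(U)$.
\end{lemma}

\begin{proof}
  Assume the claim for all non-empty proper subsets of $U$, which is
  no assumption if $|U|=1$. First, let $\cB\prec\{U\}$. By the Leibniz
  rule, $D$ multiplies each product in Eq.~\eqref{eq:v1} by
  $-\sum_{C\in\cC}\psi(\cB|_C)=-\psi(\cB)$. Since
  $\lambda_U\ne\psi(\cB)$, it does the same to $v_\cB$.

  The left-hand side of Eq.~\eqref{eq:v1} thus equals
  $(D+\lambda_U)v_\cB$. Sum over all $\cB\prec\{U\}$, and use
  Eqs.~\eqref{eq:v2} and \eqref{eq:D2}, to obtain
  \[
  \begin{split}
    (D+\lambda_U)\bigl(z_U-v_{\{U\}}\bigr)
    \,&= \sum_{\udo{\cC}\prec\{U\}}\varrho^U(\cC)
       \prod_{C\in\cC}\,\sum_{\cB\in\PP(C)} v_\cB \\
    &= \sum_{\udo{\cC}\prec\{U\}}\varrho^U(\cC)\, z^\cC
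    \,=\, (D+\lambda_U)\, z_U .
  \end{split}
  \]
  So $(D+\lambda_U)v_{\{U\}}=0$, which is the remaining case.
\end{proof}

The main theorem \cite[Thm.~4]{BBS} now follows, along with its
extension \cite[Cor.~6]{BBS}.

\begin{theorem}\label{thm:main}
  If condition \eqref{eq:nonres} holds and $\theta$ is defined by
  Eq.~\eqref{eq:rec}, then Eq.~\eqref{eq:ansatz} gives the solution of
  the Cauchy problem \eqref{eq:coeff} and all its marginals.

  If the decay rates $\psi(\cB)$ with $\cB\in\PP(S)$ are distinct,
  condition \eqref{eq:nonres} is satisfied, and the ansatz
  \eqref{eq:ansatz} gives the solution if and only if its coefficients
  are those determined by Eq.~\eqref{eq:rec}.
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:coeff}, Eq.~\eqref{eq:v2} and Lemma~\ref{lem:eigen}
  yield
  \[
    \langle a^U_t\rangle \,=\, \ee^{tD}z_U
    \,= \sum_{\cB\in\PP(U)}\ee^{-\psi(\cB)t}\, v_\cB ,
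  \]
  and the coefficient of $z^\cA$ is Eq.~\eqref{eq:ansatz}.

  Adjoining the singletons of $S\setminus U$ embeds $\PP(U)$ into
  $\PP(S)$ without changing $\psi$. So, if $\psi$ is injective on
  $\PP(S)$, it is injective on every $\PP(U)$. This implies condition
  \eqref{eq:nonres}, and also the linear independence of the functions
  $t\mapsto\ee^{-\psi(\cB)t}$ with $\cB\in\PP(U)$. The solution is
  unique, so for each $U$ at most one choice of coefficients in
  Eq.~\eqref{eq:ansatz} represents it. By the first part, the
  recursion provides this choice.
\end{proof}

Inserting Eq.~\eqref{eq:ansatz} into Eq.~\eqref{eq:omega} gives the
recursive solution of the recombination equation for every
$\omega_0\in\cM_+(X)$.

\begin{remark}
  For $U=\{1,2\}$, one finds $v_{\{U\}}=z_U-z_{\{1\}}z_{\{2\}}$, the
  classical linkage disequilibrium. In general, the $v_{\{U\}}$ are
  continuous-time analogues of the principal components of Bennett
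  \cite{Ben} and Dawson \cite{Daw}. The proof also explains the shape
  of the recursion: for distinct decay rates, Eq.~\eqref{eq:v1} is the
  component of the defining relation \eqref{eq:D2} in the eigenspace
  of $D$ for $-\psi(\cB)$. \exend
\end{remark}

\section{Singular cases: A modified recursion}
\label{sec:singular}

When condition \eqref{eq:nonres} fails, powers of $t$ can appear in
the solution. This is sketched in \cite[Sec.~9]{BBS}, and related to
Jordan blocks of the generator in \cite{BSh}. The induction of
Lemma~\ref{lem:eigen} extends to this situation if we use the
generalised eigenspaces $N_\alpha:=\bigcup_{k}\ker(D+\alpha)^k$.
Iterating the identity
$(D+\alpha+\beta)(fg)=\bigl((D+\alpha)f\bigr)g+f\,(D+\beta)g$ shows
that $N_\alpha N_\beta\subseteq N_{\alpha+\beta}$.

Suppose that polynomials $v_\cB\in N_{\psi(\cB)}$ that satisfy
Eq.~\eqref{eq:v2} have been constructed for all non-empty proper
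subsets of $U$. For $\cB\prec\{U\}$, let $w_\cB$ be the right-hand
side of Eq.~\eqref{eq:v1}. It lies in $N_{\psi(\cB)}$, and the sum of
all $w_\cB$ is $(D+\lambda_U)z_U$, as before. If
$\psi(\cB)=\lambda_U$, put $v_\cB:=0$. Otherwise, put
\[
  v_\cB \,:=\, \sum_{k\geqslant 0}
  \frac{(-1)^k\,\bigl(D+\psi(\cB)\bigr)^k\, w_\cB}
       {\bigl(\lambda_U-\psi(\cB)\bigr)^{k+1}} .
\]
This sum is finite, lies in $N_{\psi(\cB)}$, and satisfies
$(D+\lambda_U)v_\cB=w_\cB$. Finally, define $v_{\{U\}}$ by
Eq.~\eqref{eq:v2}. Then $(D+\lambda_U)v_{\{U\}}$ is the sum of those
$w_\cB$ with $\psi(\cB)=\lambda_U$. It thus lies in $N_{\lambda_U}$,
and so does $v_{\{U\}}$. This completes the inductive construction.
Applying $\ee^{tD}$ to Eq.~\eqref{eq:v2} gives the following
consequence of Theorem~\ref{thm:coeff}.

\begin{coro}
  For arbitrary non-negative rates, and with the $v_\cB$ just
  constructed, the solution of the Cauchy problem \eqref{eq:coeff}
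  satisfies
  \[
    \langle a^U_t\rangle \,= \sum_{\cB\in\PP(U)}\ee^{-\psi(\cB)t}
    \sum_{k\geqslant 0}\frac{t^k}{k!}\bigl(D+\psi(\cB)\bigr)^k v_\cB
  \]
  for all non-empty $U\subseteq S$, where the inner sums are finite.
  \qed
\end{coro}

\begin{thebibliography}{99}

\bibitem{BB16}
E.~Baake and M.~Baake,
Haldane linearisation done right: Solving the nonlinear recombination
equation the easy way,
\emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016), 6645--6656;
arXiv:1606.05175.

\bibitem{BB21}
E.~Baake and M.~Baake,
Ancestral lines under recombination,
in \emph{Probabilistic Structures in Evolution}, EMS Press, Berlin
(2021); arXiv:2002.08658.

\bibitem{BBS}
E.~Baake, M.~Baake and M.~Salamat,
The general recombination equation in continuous time and its solution,
\emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016), 63--95;
arXiv:1409.1378 (whose numbering is used here).

\bibitem{BBSu}
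E.~Baake, M.~Baake and J.~Sumner,
Recombination in discrete and continuous time from the viewpoint of
Markov embedding, preprint (2026); arXiv:2609.04849.

\bibitem{BSh}
M.~Baake and E.~Shamsara,
The recombination equation for interval partitions,
\emph{Monatsh. Math.} \textbf{182} (2017), 243--269; arXiv:1508.04985.

\bibitem{Ben}
J.H.~Bennett,
On the theory of random mating,
\emph{Ann. Eugenics} \textbf{18} (1954), 311--317.

\bibitem{Daw}
K.J.~Dawson,
The evolution of a population under recombination: How to linearise
the dynamics,
\emph{Linear Algebra Appl.} \textbf{348} (2002), 115--137.

\bibitem{DPR}
P.~Diaconis, C.Y.A.~Pang and A.~Ram,
Hopf algebras and Markov chains: Two examples and a theory,
\emph{J. Algebraic Combin.} \textbf{39} (2014), 527--585;
arXiv:1206.3620.

\bibitem{vdE}
A.~van den Essen,
Locally finite and locally nilpotent derivations with applications to
polynomial flows and polynomial morphisms,
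\emph{Proc. Amer. Math. Soc.} \textbf{116} (1992), 861--871.

\bibitem{Fol}
G.B.~Folland,
\emph{Real Analysis}, 2nd ed., Wiley, New York (1999).

\bibitem{Gei}
H.~Geiringer,
On the probability theory of linkage in Mendelian heredity,
\emph{Ann. Math. Statist.} \textbf{15} (1944), 25--57.

\bibitem{LM}
I.~Letter and S.~Mart\'inez,
A probabilistic analysis of a continuous-time evolution in
recombination, preprint (2018); arXiv:1810.07238.

\bibitem{Lyu}
Yu.I.~Lyubich,
\emph{Mathematical Structures in Population Genetics},
Springer, Berlin (1992).

\bibitem{MR}
D.~McHale and G.A.~Ringwood,
Haldane linearisation of baric algebras,
\emph{J. London Math. Soc. (2)} \textbf{28} (1983), 17--26.

\bibitem{Nor}
J.R.~Norris,
\emph{Markov Chains}, Cambridge University Press, Cambridge (1997).

\end{thebibliography}

\end{document}
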